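\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\Kf}{\mathsf{K4}}
\newcommand{\Sf}{\mathsf{S4}}
\newcommand{\IS}{\mathsf{IS4}}
\newcommand{\IK}{\mathsf{IK4}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\Lo}{\mathsf{L}}
\newcommand{\Fe}{\mathbf{F}_{\varepsilon_0}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\dia}{\lozenge}
\newcommand{\bdia}{\blacklozenge}
\newcommand{\bbox}{\blacksquare}
\newcommand{\tick}{\mathsf{tick}}
\newcommand{\opt}{\mathsf{opt}}
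\newcommand{\start}{\mathsf{start}}
\newcommand{\fin}{\mathsf{end}}
\newcommand{\fil}{\mathsf{fill}}

\title{An $\varepsilon_0$ lower bound for\\ the expanding products of S4 (and K4)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

The intuitionistic modal logics $\IS$ and $\IK$ are interpreted on frames with two transitive relations, linked by forward and backward confluence. This paper is about the full classical logics of these frames, in which each relation has its own modality and valuations are arbitrary. They are the \emph{expanding products} $(\Lo_1\times\Lo_2)^e$ with $\Lo_1,\Lo_2\in\{\Kf,\Sf\}$. Each is axiomatised by a few Sahlqvist formulas, and $\IS$ and $\IK$ embed into them by the G\"odel translation. We prove that these logics are decidable, and that no procedure for deciding them can be shown to terminate in Peano arithmetic~($\PA$).

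\begin{theorem}\label{thm:main}
Let $\Lo=(\Lo_1\times\Lo_2)^e$ with $\Lo_1,\Lo_2\in\{\Kf,\Sf\}$.
\begin{enumerate}[(1),noitemsep]
\item $\Lo$ has the finite model property and is decidable.
\item The decision problem of $\Lo$ is $\Fe$-hard.
\item $\PA$ does not prove that $\Lo$ has the finite model property, and it does not prove the termination of any algorithm that decides $\Lo$.
\end{enumerate}
\end{theorem}

The main result is the lower bound~(2), from which (3) follows. Part~(1) has a short proof from Kruskal's theorem, and it turns (3) into an independence result. We do not prove a matching upper bound, and the lower bound does not apply to $\IS$ itself.

Our starting point is the decision procedure for $\IS$ and $\IK$ of Girlando, Kuznets, Marin and Stra\ss burger~\cite{GKMS}. Piazza~\cite{Piazza} also decides $\IK$, and Fern\'andez-Duque~\cite{FD} proves its finite model property by selection. The procedures of \cite{GKMS,Piazza} terminate by Kruskal's theorem. Theorem~\ref{thm:main} shows that, for the classical logics of the same frames, some principle beyond $\PA$ is unavoidable.

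Expanding products go back to Kurucz and Zakharyaschev~\cite{KZ}. Gabelaia, Kurucz, Wolter and Zakharyaschev showed that the ordinary products of $\Kf$ and $\Sf$ are undecidable~\cite{GKWZ05}. They also showed that many expanding products with a finite or Noetherian first component are decidable, though not in primitive recursive time~\cite{GKWZ06}. For recent work on axiomatisations see~\cite{CFJS}. We know of no earlier decidability result or comparable lower bound for the four logics above. The combination of labelled trees with Kruskal's theorem in~(1) comes from this line of work.

Known $\Fe$-hard problems include the verification of priority channel systems~\cite{HSS} and freeze LTL with ordered attributes~\cite{DT}, where the nesting responsible for the complexity is built into the model. From~\cite{CS,HSS} we take the use of Hardy functions as yardsticks, and from Stockmeyer~\cite{Stockmeyer} the idea of checking long objects against shorter ones.

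\bigskip
\textbf{Organisation.}
Section~\ref{sec:prelim} recalls the logics and explains the obstacles to a lower bound. Section~\ref{sec:fmp} constructs finite models. Section~\ref{sec:games} translates a two-player game on trees into formulas, and Section~\ref{sec:game} builds such a game from a Turing machine. Sections~\ref{sec:sound} and~\ref{sec:complete} prove this simulation sound and complete. Section~\ref{sec:PA} draws the consequences.

\section{Preliminaries}\label{sec:prelim}

\subsection{What are the expanding products?}

Formulas are built from variables with the Boolean connectives and two diamonds $\bdia$ and $\dia$, whose duals are $\bbox$ and $\square$.

\begin{definition}
A \defn{birelational frame} is a triple $\langle W,T,R\rangle$, with $T$ and $R$ transitive relations on~$W$, such that
\begin{itemize}[noitemsep]
\item[($\mathsf{fc}$)] if $xTz$ and $xRy$, then $zRu$ and $yTu$ for some $u$;
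\item[($\mathsf{bc}$)] if $xRy$ and $yTz$, then $xTu$ and $uRz$ for some $u$.
\end{itemize}
A \defn{model} adds an arbitrary valuation. We interpret $\bdia$ by $T$ and $\dia$ by $R$.
\end{definition}

Let $[\Lo_1,\Lo_2]^e$ be the normal bimodal logic with the axioms of $\Lo_1$ for $\bdia$, those of $\Lo_2$ for $\dia$, and
\[
\dia\bbox p\to\bbox\dia p,\qquad \dia\bdia p\to\bdia\dia p .
\]
For $\Lo_1,\Lo_2\in\{\Kf,\Sf\}$, Sahlqvist's theorem~\cite{BRV} shows that this is the logic of the birelational frames in which $T$ is reflexive if $\Lo_1=\Sf$, and $R$ is reflexive if $\Lo_2=\Sf$. The \defn{finite model property} is the statement that every non-theorem is refuted in a finite frame of this kind.

An \defn{expanding frame} consists of a frame of \emph{moments} and a frame $F_m$ for each moment $m$, such that $F_m$ is a subframe of $F_{m'}$ whenever $m$ sees $m'$. Its points are the pairs $(m,x)$ with $x\in F_m$. The relation $T$ changes the moment and keeps $x$, while $R$ moves inside $F_m$. The logic $(\Lo_1\times\Lo_2)^e$ is determined by the expanding frames whose moments form an $\Lo_1$-frame and whose $F_m$ are $\Lo_2$-frames. In our four cases it equals $[\Lo_1,\Lo_2]^e$ \cite{KZ,GKWZ03}.

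A \defn{map} of a finite tree into a frame is a function on its nodes that sends each parent--child pair to a pair in~$R$. The following is the lifting lemma familiar from Simpson~\cite{Simpson}.

\begin{lemma}[Lifting]\label{lem:lift}
Let $f$ map a finite tree into a birelational frame, and let $f(v)\,T\,y$. Then there is a map $f'$ with $f'(v)=y$ and $f(u)\,T\,f'(u)$ for all nodes $u$.
\end{lemma}

\begin{proof}
Define $f'$ outwards from $v$, using ($\mathsf{fc}$) to pass to a child and ($\mathsf{bc}$) to pass to a parent.
\end{proof}

\subsection{Fast-growing complexity}

Put $\omega_0=1$ and $\omega_{k+1}=\omega^{\omega_k}$. For $0<\gamma<\varepsilon_0$ in Cantor normal form, define
\[
(\gamma+1)[x]=\gamma,\qquad
(\gamma+\omega^{\beta+1})[x]=\gamma+\omega^\beta\cdot(x+1),\qquad
(\gamma+\omega^{\lambda})[x]=\gamma+\omega^{\lambda[x]},
\]
where $\lambda$ is a limit. The Hardy functions are given by $H^0(x)=x$, $H^{\gamma+1}(x)=H^\gamma(x+1)$ and $H^\lambda(x)=H^{\lambda[x]}(x)$. They are monotone in $x$. Put $F_{\varepsilon_0}(x)=H^{\omega_{x+2}}(x)$, and let $\mathcal F$ be the class of functions computable in time $H^\gamma$ for some $\gamma<\varepsilon_0$. The class $\Fe$ consists of the problems decidable in time $F_{\varepsilon_0}\circ f$ for some $f\in\mathcal F$. Hardness is with respect to many-one reductions in $\mathcal F$. We use three known facts.
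\begin{enumerate}[(F1),noitemsep]
\item Given a deterministic Turing machine working in time $F_{\varepsilon_0}$ and an input, it is $\Fe$-hard to decide whether the machine accepts \cite[\S2]{Schmitz}.
\item No $\Fe$-hard problem has its characteristic function in $\mathcal F$ \cite[\S5]{Schmitz}.
\item If $\PA$ proves that an algorithm always terminates, then the function it computes is in $\mathcal F$ \cite[Ch.~4]{SW}.
\end{enumerate}

\subsection{Why is a lower bound difficult?}\label{sec:why}

Satisfiability can be viewed as a game on a growing tree. Prover moves a cursor down the tree, and Refuter adds nodes at the leaves when told to do so. If the tree is a single path, this is a lossy channel system, whose complexity stays at level $\omega^\omega$~\cite{CS}. To go further we must store information in the branching of the tree. There are two obstacles. First, the cursor follows only one branch, so Prover cannot copy a tree. Second, since both relations are transitive, the logic cannot stop Prover from skipping nodes.

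We let Refuter write the trees, and let each player police the other. Prover may \emph{accuse} Refuter of writing a wrong node. Refuter may \emph{object} that Prover has skipped a node. The dispute is then settled by a Turing machine running on the part of the tree that precedes the disputed place.

For this the machine must learn where the dispute arose. Prover can show that it was \emph{at least} so far along, by presenting enough letters. To show that it was \emph{at most} so far along, he presents an \emph{address} that he could still reach at the time. Addresses decrease along the tree, so the tree can be as long as a descending sequence of addresses. An address is itself a tree, and presenting it can cause new disputes. These concern addresses of a lower level, and each level adds one exponential to the order type.

\section{Finite Models}\label{sec:fmp}

\begin{theorem}\label{thm:fmp}
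For $\Lo_1,\Lo_2\in\{\Kf,\Sf\}$, the logic $[\Lo_1,\Lo_2]^e$ has the finite model property and is decidable.
\end{theorem}

Fix a model $\mathfrak M$ of the logic that refutes $\varphi$. The \defn{type} $\lambda(x)$ of a point is the set of subformulas of $\varphi$ true at it. A finite tree labelled by types is \defn{realised} in a type-labelled frame if it has a label-preserving map into that frame.

\begin{lemma}\label{lem:template}
There is a finite transitive frame $\langle F,R\rangle$, labelled by the types of $\mathfrak M$ and reflexive if $\Lo_2=\Sf$, such that:
\begin{enumerate}[(a),noitemsep]
\item $F$ and $\mathfrak M$ realise the same trees;
\item a subformula $\dia\psi$ is in $\lambda(a)$ iff $\psi\in\lambda(b)$ for some $b$ with $aRb$;
\item if $aRc$ and $bRc$, then $a=b$ or $aRb$ or $bRa$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Kruskal's theorem~\cite{Kruskal} there is a finite set $\mathcal B$ of trees not realised in $\mathfrak M$ such that every tree not realised in $\mathfrak M$ contains a member of $\mathcal B$ homeomorphically. Let $\mathcal B'$ consist of the subtrees rooted at nodes of members of $\mathcal B$. Let $\sigma(x)$ consist of the formulas in $\lambda(x)$ and the members of $\mathcal B'$ that are realised with root at $x$. Put $\sigma^+(x)=\bigcup_{xRy}\sigma(y)$.

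We take the usual transitive filtration. Identify points with the same $\sigma$ and $\sigma^+$, and put $[x]R[y]$ iff $\sigma(y)\cup\sigma^+(y)\subseteq\sigma^+(x)$. The resulting frame $F_0$ is finite and transitive, it is reflexive if $\Lo_2=\Sf$, and it satisfies~(b). Since $xRy$ implies $[x]R[y]$, it realises every tree that $\mathfrak M$ does.

Conversely, a member of $\mathcal B'$ realised in $F_0$ with root at $[x]$ belongs to $\sigma(x)$. Indeed, by induction its immediate subtrees belong to $\sigma^+(x)$. So $F_0$ realises no member of $\mathcal B$, and (a) follows by transitivity.

Finally, unravel $F_0$ into a forest of clusters. The points of $F$ are the pairs $(\pi,x)$, where $\pi$ is a chain of distinct clusters and $x$ is in the last one. Put $(\pi,x)R(\pi',y)$ iff $\pi$ is a prefix of $\pi'$ and $xRy$. This gives (c). The projection onto $F_0$ is a surjective bounded morphism, so (a) and (b) are preserved.
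\end{proof}

For types, write $\tau\sqsubseteq\tau'$ if every subformula $\bdia\psi$ with $\psi\in\tau'$ or $\bdia\psi\in\tau'$ belongs to~$\tau$. This relation is transitive, and $xTy$ implies $\lambda(x)\sqsubseteq\lambda(y)$.

\begin{definition}
A \defn{diagram at} $a\in F$ is a triple $(t,v,f)$, where $f$ maps the finite tree $t$ into $F$ and $f(v)=a$. It \defn{lifts to} $b$ if some map $f'$ of $t$ into $F$ has $f'(v)=b$ and $\lambda(f(u))\sqsubseteq\lambda(f'(u))$ for all~$u$. We put $aTb$ iff every diagram at $a$ lifts to $b$.
\end{definition}

Say that $(t',v',f')$ \defn{extends} $(t,v,f)$ if there is a function $e\colon t\to t'$ that sends children to proper descendants, with $e(v)=v'$ and $f'\circ e=f$. If a diagram lifts to $b$, then so does every diagram that it extends.

\begin{lemma}\label{lem:directed}
Any two diagrams at $a$ have a common extension. Hence, if every diagram at $a$ lifts to some point of $B\subseteq F$, then $aTb$ for some $b\in B$.
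\end{lemma}

\begin{proof}
The proper ancestors of the two distinguished nodes give two $R$-chains of predecessors of $a$. By Lemma~\ref{lem:template}(c) they can be merged into one $R$-chain: compare their first remaining points, identify them if they are equal, and otherwise take first one that sees the other. End the merged chain with a node for $a$, and attach all other subtrees where they were. This is a common extension.

If every $b\in B$ had a diagram at $a$ that does not lift to it, a common extension of these finitely many diagrams would lift to no point of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fmp}]
The relation $T$ on $F$ is transitive, and reflexive if $\Lo_1=\Sf$.

For ($\mathsf{fc}$), let $aTb$ and $aRc$. By Lemma~\ref{lem:directed}, any diagram at $c$ has an extension in which a proper ancestor of the distinguished node is mapped to $a$. Viewed as a diagram at $a$, this extension lifts to~$b$. So the original diagram lifts to an $R$-successor of $b$. By Lemma~\ref{lem:directed} again, $cTd$ for some $d$ with $bRd$.

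For ($\mathsf{bc}$), let $aRc$ and $cTd$. Given a diagram at $a$, add to the distinguished node a child mapped to~$c$, and lift this child to $d$. So every diagram at $a$ lifts to an $R$-predecessor of $d$, and Lemma~\ref{lem:directed} applies.

If $aTb$ and $\psi\in\lambda(b)$ for a subformula $\bdia\psi$, then $\bdia\psi\in\lambda(a)$, by the one-node diagram. Conversely, let $\bdia\psi\in\lambda(a)$ and take a diagram at $a$. Realise its labelled tree in $\mathfrak M$. Use Lemma~\ref{lem:lift} to move the distinguished node along $T$ to a point satisfying $\psi$. Then realise the tree, with its new labels, in $F$. Thus every diagram at $a$ lifts to a point whose type contains $\psi$, and Lemma~\ref{lem:directed} gives such a point $b$ with $aTb$.

Under the valuation read off the labels, each point of $F$ therefore satisfies exactly the subformulas in its label. Hence $F$ refutes $\varphi$. To decide the logic, search for proofs and finite countermodels in parallel.
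\end{proof}

\begin{remark}
Translate intuitionistic formulas by prefixing $\bbox$ to every variable, implication and box. This embeds $\IS$ into $[\Sf,\Sf]^e$ and $\IK$ into $[\Sf,\Kf]^e$, without changing the frames. So Theorem~\ref{thm:fmp} includes the decidability and finite model property proved in~\cite{GKMS}.
\end{remark}

\section{Games on Trees}\label{sec:games}

\subsection{The game and its formula}

\begin{definition}
A \defn{tree game} has a finite alphabet $\Gamma$, a finite set of states called its \defn{control}, an initial state $q_0$, and an initial finite $\Gamma$-labelled tree $t_0$. A position is a pair $(q,t)$ of a state and a tree. Each state carries one instruction:
\begin{itemize}[noitemsep]
\item $\mathsf{P}(Q)$ or $\mathsf{R}(Q)$: Prover, respectively Refuter, chooses the next state from $Q$;
\item $\mathsf{read}(a,q')$: Prover chooses a node labelled $a$, other than the root, and play continues in state $q'$ with the subtree at this node;
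\item $\mathsf{write}(B_1,\dots,B_m,q')$, with $m\ge1$ and $\emptyset\ne B_i\subseteq\Gamma$: Refuter gives every leaf $m$ children, the $i$-th labelled from $B_i$, and play continues in state $q'$. He may treat different leaves differently.
\end{itemize}
Before any instruction, Refuter may also \defn{insert} finite labelled trees below the leaves. Prover wins a play that reaches $\mathsf R(\emptyset)$. Refuter wins all other plays, including the infinite ones.
\end{definition}

\begin{proposition}\label{prop:formula}
From a tree game $G$ one can compute in polynomial time a formula $\varphi_G$ such that:
\begin{enumerate}[(a),noitemsep]
\item if Prover has a strategy that wins all plays without insertions, then $\varphi_G$ is not satisfiable in any birelational frame;
\item if Refuter has a winning strategy, then $\varphi_G$ is satisfiable in an expanding frame whose moments form a tree and whose frames $F_m$ are finite trees. Each of the two orders may be taken reflexive or strict.
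\end{enumerate}
\end{proposition}

\begin{proof}
In this proof the modalities stand for their reflexive closures, so $\dia\psi$ abbreviates $\psi\vee\dia\psi$, and so on. We may therefore assume $T$ and $R$ reflexive, since their reflexive closures still satisfy ($\mathsf{fc}$) and ($\mathsf{bc}$).

We use a variable for each letter and each state, a variable $q^\circ$ for each writing state $q$, and a separator variable $s$. Let $\chi$ be the conjunction of the formulas $a\to\bbox a$ for $a\in\Gamma\cup\{s\}$ and of the following formulas for the states $q$:
\[
\begin{array}{ll}
\mathsf P(Q):& q\to\bigwedge_{q'\in Q}\bdia q',\\[2pt]
\mathsf R(Q):& q\to\bigvee_{q'\in Q}\bdia q',\\[2pt]
\mathsf{read}(a,q'):& q\to\square(s\to\square(a\to\bdia q')),\\[2pt]
\mathsf{write}(B_1,\dots,B_m,q'):& q\to\bdia(q^\circ\wedge\square\dia s)\quad\text{and}\quad
q^\circ\to\bdia\bigl(q'\wedge\square(s\to\bigwedge_i\dia\bigvee B_i)\bigr).
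\end{array}
\]
Let $\delta(t)$ be the conjunction of the formulas $\dia(s\wedge\dia(a\wedge\delta(t')))$, where $t'$ ranges over the immediate subtrees of $t$ and $a$ is the root label of $t'$. Put $\varphi_G=q_0\wedge\delta(t_0)\wedge\bbox\square\chi$.

(a) Suppose $\varphi_G$ holds at a point. By ($\mathsf{bc}$), $\chi$ holds at all points reachable from it. At a position $(q,t)$, subdivide each edge of $t$ by a node labelled $s$. Refuter maintains a map of this tree into the model such that $q$ holds at the root, and every other node satisfies its label. Initially $\delta(t_0)$ supplies such a map. Lemma~\ref{lem:lift} lets him follow a $T$-step at any node, and labels persist under such steps.

For choices and reads, $\chi$ supplies the required step. For a write, he follows the first step and picks an $s$-point above each leaf. He then follows the second step with the enlarged tree and picks the new children. He never inserts. He never reaches $\mathsf R(\emptyset)$, whose formula is $q\to\bot$. So no strategy of Prover wins all plays without insertions.

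(b) The moments are the finite plays consistent with the strategy, ordered by extension, with an extra moment in the middle of each write. Let $F_m$ be the tree of all nodes created up to $m$, including the discarded ones, with an $s$-node between each parent and its children. A write adds the $s$-nodes at its middle moment and the children at the next moment. Letters hold at the nodes that they label. At each moment, the variable of the current state holds at the current root only, with $q^\circ$ used at a middle moment, and no other state variable holds anywhere. Each formula in $\chi$ is then witnessed by the next moments of the plays. Insertions only give Prover more options.
\end{proof}

\subsection{Rounds}

We organise play in \defn{rounds}, using two copies of the alphabet alternately. At the start of a round the tree is called the \defn{input}, and its labels come from one copy. A special letter $\triangleright$ of the other copy is written below every leaf. The tree that grows from the $\triangleright$ below an input leaf $\ell$ is the \defn{output at $\ell$}.

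During the round only input letters are read and only output letters are written. The current root is the \defn{cursor}. To end the round, Prover reads an output $\triangleright$. In other words, he chooses an input leaf at or below the cursor, and the output at that leaf becomes the next input.

We use two kinds of writes.
\begin{itemize}[noitemsep]
\item To \defn{print} a letter is to give every leaf one child with that label.
\item A \defn{tick} with \defn{tag} $\theta$ and \defn{datum} $d$ gives every leaf two children, labelled $(\theta,0,x_0,d)$ and $(\theta,1,x_1,d)$. Refuter chooses the \defn{symbols} $x_0,x_1$ from a finite set, which includes a blank.
\end{itemize}
A \defn{table} of depth $D$ assigns a symbol to each non-empty binary word of length at most $D$. In our games, two ticks with the same tag in one round are never separated by a tick with another tag. So, ignoring printed letters, the ticks with tag $\theta$ build a table below every node that was a leaf before the first of them. \emph{The} table $\theta$ of an output is the one met on its leftmost branch, the branch on which all bits are $0$.

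A table is \defn{correct to depth $D$} for an intended table $\Theta$ if it has depth at least $D$ and agrees with $\Theta$ at all words of length at most $D$ where $\Theta$ is not blank. A \defn{wrong branch} of length $D$ for $\Theta$ is a sequence of $D$ pairs of a bit and a symbol in which, for some $i$, the $i$-th symbol is not the value of $\Theta$ at the first $i$ bits. A table of depth $D$ that is not correct has a wrong branch of length $D$.

\section{The Game of a Turing Machine}\label{sec:game}

Fix numbers $k\ge1$ and $n$, a deterministic Turing machine $M$, and an input $w$ on which $M$ halts within space $H^{\omega_k}(n)$. We construct, in elementary time, a tree game that Prover wins if $M$ accepts $w$ and that Refuter wins otherwise. Put $K=k+1$.

\subsection{Addresses}

\begin{definition}
The set $A_0$ of \defn{addresses of level $0$} is $\Nat^2$, ordered lexicographically. The set $A_{h+1}$ consists of the strictly decreasing finite sequences $\alpha=(\alpha[1],\dots,\alpha[r])$ over $A_h$. It is ordered lexicographically, a proper prefix being smaller.
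\end{definition}

Define $f_h\colon\omega_{h+1}\times\Nat\to A_h$ by $f_0(m,c)=(m,c)$ and, for $\gamma=\omega^{\xi_1}c_1+\dots+\omega^{\xi_m}c_m$ in normal form,
\[
f_{h+1}(\gamma,c)=\bigl(f_h(1+\xi_1,c_1),\dots,f_h(1+\xi_m,c_m),f_h(0,c)\bigr).
\]
By induction, $f_h$ is strictly increasing for the lexicographic order. Put $\gamma_1=\omega_k$ and $\gamma_{p+1}=\gamma_p[n+p-1]$, and let $N$ be the index with $\gamma_N=0$. Put
\[
\beta_p=f_k(\gamma_p,0),\qquad \alpha^*=(\beta_1,\dots,\beta_N)\in A_K .
\]
Since $H^{\gamma_p}(n+p-1)\le H^{\gamma_{p+1}}(n+p)$, we have
\begin{equation}\label{eq:long}
H^{\omega_k}(n)\le n+N-1 .
\end{equation}

\subsection{Scripts and the tape}

We use the following \defn{commands}: $\mathsf a$ and $\mathsf b$ of level $0$; $\tick_h$ and $\opt_h$ of level $h$, for $1\le h\le k$; and $\fil$, $\opt_K$ and $\fin$ of level $K$. The symbols are the blank, a \defn{marker}, the symbols $\start_j$ for $0\le j\le k$, and the pairs $(j,I)$ of a number $j\le K$ and a command $I$. We call $(j,I)$ a \defn{$j$-symbol}.

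\begin{construction}[Scripts]\label{con:script}
For $\alpha\in A_h$ with $h\le k$ we define a word of commands $W(\alpha)$ and a \defn{script} $S(\alpha)$, which is a finite tree of symbols with $0$-children and $1$-children. For $h\ge1$ we also define a table $\Theta(\alpha)$.

If $h=0$ and $\alpha=(m,m')$, then $W(\alpha)=\mathsf a^m\mathsf b^{m'}$. If $h\ge1$ and $\alpha$ has $r$ entries, let $d_i$ be one more than the number of nodes on a longest branch of $S(\alpha[i])$. Then $W(\alpha)=B_1\cdots B_r$, with \defn{blocks}
\[
B_i=\tick_h^{\,d_i}\;\opt_h\;W(\alpha[i]).
\]
Put $D(\alpha,i)=d_1+\dots+d_i$ and $L(\alpha,i)=|B_1\cdots B_i|$.

The root of $S(\alpha)$ is $\start_h$. It is followed along $0$-children by the \defn{spine}, which spells $W(\alpha)$ in $h$-symbols. If $h\ge1$, a copy of $S(\alpha[i])$ is rooted at the $1$-child of the last node of $B_i$, for each $i$.

The table $\Theta(\alpha)$ has depth $D(\alpha,r)$. For each $i$ it has a marker at $0^{D(\alpha,i-1)+1}$, and a copy of $S(\alpha[i])$ rooted at the $1$-child of that marker. It is blank elsewhere.
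\end{construction}

The copy of $S(\alpha[i])$ in $\Theta(\alpha)$ lies within depth $D(\alpha,i)$. Moreover:
\begin{equation}\label{eq:prefix}
\text{$D(\alpha,i)$, $L(\alpha,i)$, and $\Theta(\alpha)$ to depth $D(\alpha,i)$ depend only on $\alpha[1],\dots,\alpha[i]$.}
\end{equation}

Measure ordinals and addresses by their size $|\cdot|$ in unary notation, with $|\sum_i\omega^{\xi_i}c_i|=\sum_i(|\xi_i|+c_i)$, $|(m,m')|=m+m'+1$ and $|\alpha|=1+\sum_i|\alpha[i]|$. Direct inductions give
\[
|\gamma[x]|\le(k+1)(|\gamma|+x+1)\ \text{ for }\gamma<\omega_{k+1},\qquad |f_h(\gamma,c)|\le3^h(|\gamma|+c+1),
\]
and show that $S(\alpha)$ has at most $4^h|\alpha|$ nodes for $\alpha\in A_h$. So there is a number $C\ge k+n+2$, elementary in $k+n$, such that $S(\beta_p)$ has at most $C^p$ nodes and can be computed from $p$ in space polynomial in $C^p$. Let $g\ge2C$ be a number that we specify in Section~\ref{sec:full}.

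\begin{construction}[The tape]\label{con:tape}
For $1\le p\le N$, the $p$-th block of the tape is
\[
B_p=\fil^{\,u_p-1}\;\opt_K\;W(\beta_p)\;\fin,
\qquad\text{where } u_1=g^{k+5},\quad u_{p+1}=g\,u_p-|B_p| .
\]
Let $L_p=|B_1\cdots B_p|$, and let $D_p=L_{p-1}+u_p$ be the position of the $p$-th $\opt_K$. The table $\Theta^*$ spells $B_1B_2\cdots$ in $K$-symbols along its leftmost branch, which we again call the spine. It has a copy of $S(\beta_p)$ rooted at $0^{L_p}1$, is blank elsewhere, and is cut off at depth $D_N$. We also write $\Theta(\alpha^*)$, $D(\alpha^*,p)$ and $L(\alpha^*,p)$ for $\Theta^*$, $D_p$ and $L_p$.

The tape is preceded by \defn{internal blocks}, numbered $-k-3,\dots,0$, each of the form $\fil^{\,g^{k+4}}\opt_K\,\fin$. They are stored in the control and not in the tree. We put $D_p=L_p=0$ for $p\le0$.
\end{construction}

By induction, $|W(\beta_p)|+1\le C^p\le u_p$ and $(g/2)u_p\le u_{p+1}\le g\,u_p$. This gives the following facts.
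\begin{enumerate}[(T1),noitemsep]
\item Block $p$ has length at least $(g/2)^{p+k+4}$. This includes the internal blocks.
\item For $1\le p<N$, block $p$ and its copy of $S(\beta_p)$ lie within depth $D_{p+1}$. Every non-blank place of $\Theta^*$ deeper than $D_p$ lies below $0^{D_p}$.
\item $D_{p+1}=L_{p-1}+g\,u_p$ for $1\le p<N$.
\end{enumerate}
The tape will be stored in the table with tag $(K,K)$, the \defn{tape table}. Each spine position is a \defn{cell}, and its contents are the datum of the corresponding tick.

\subsection{Running a script}

\begin{construction}[Runs]\label{con:run}
A \defn{run of index $j$ from the tag $o$} keeps an \defn{active level} $h$, initially~$j$. It repeats the following step. Prover reads a letter with tag $o$ whose symbol is a $j$-symbol $(j,I)$, and a letter $\star_j$ is printed. If $j>0$, Refuter may now \defn{object}. If he does not, then $I$ is executed by those of the following rules that apply, in this order.
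\begin{enumerate}[(R1),noitemsep]
\item If $h=K$, there is a tick with tag $(K,K)$, whatever $I$ is.
\item If $I=\tick_h$, there is a tick with tag $(j,h)$ and blank datum.
\item If $h=0$ and $I\in\{\mathsf a,\mathsf b\}$, the letter $I$ is printed with tag $(j,0)$.
\item If the level of $I$ exceeds $h$, the round ends.
\item If $I=\opt_h$, Prover may \defn{accuse}, which lowers $h$ by one.
\end{enumerate}
While $h<K$, Prover may also end the round between two steps.

After an objection, Prover reads any number of further $j$-symbols with tag $o$, and $\star_j$ is printed for each. He must then read $\start_{j-1}$ with tag $o$, which begins a run of index $j-1$ from $o$.
\end{construction}

Thus a run on $S(\alpha)$ makes Refuter write a table that is meant to be $\Theta(\alpha)$. An accusation or an objection in block $i$ switches to $\alpha[i]$. After an accusation, $W(\alpha[i])$ is read on the spine. After an objection, it is read in the attached copy of $S(\alpha[i])$.

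Suppose that a run of index $j_0$, together with the runs that it causes, ends the round in a run of index~$j$ with active level $c$. We call the next input a \defn{record} with \defn{top} $j_0$ and \defn{shape} $(j,c)$. The control remembers these three numbers. For $c\le h\le j_0$ put
\[
\theta_h=(\max(j,h),\,h).
\]
This is the tag used the last time that level $h$ was active. The levels $h$ with $j<h\le j_0$ were left by an objection, and those with $c<h\le j$ by an accusation.

\subsection{Claims}

\begin{definition}\label{def:claim}
Consider a record with top $j_0$ and shape $(j,c)$. Let $\eta\in A_{j_0}$, with $\eta=\alpha^*$ if $j_0=K$. A \defn{claim} for $\eta$ is a sequence of indices $p_{j_0},\dots,p_{c+1}$ such that the addresses $\eta_{j_0}=\eta$ and $\eta_{h-1}=\eta_h[p_h]$ are defined. It has the following \defn{obligations}, listed in some fixed order.
\begin{enumerate}[(O1),noitemsep]
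\item For $j<h\le j_0$: $L(\eta_h,p_h)$ letters $\star_h$.
\item For $c<h\le j$: letters with tag $\theta_h$ that form a wrong branch of length $D(\eta_h,p_h)$ for $\Theta(\eta_h)$.
\item If $c=0$: letters with tag $\theta_0$ that spell $W(\eta_0)$.
\item For $\max(c,1)\le h\le\min(j_0,k)$ and each entry $\eta_h[i]$, where $i<p_h$ if $h>c$: $i$ markers with tag~$\theta_h$. This obligation has \defn{level} $h$ and \defn{subject} $\eta_h[i]$.
\item The empty word. This only keeps the list non-empty.
\end{enumerate}
A word \defn{meets} an obligation if it has a scattered subword of the stated form.
\end{definition}

\subsection{The full game}\label{sec:full}

The game simulates a nondeterministic Turing machine, the \defn{referee}, whose choices are made by Prover. Its tape consists of cells, with several tracks, and it can see where blocks end. It also has a one-way input, the \defn{log}, which is a sequence of printed letters from a separate alphabet.

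Every round begins with a \defn{pass}. The control first goes through the internal blocks by itself, and then, if the pass has not yet ended, starts a run of index $K$ from the tag $(K,K)$. When a cell is read, the control computes the datum for its tick. So the pass acts on the cells as a finite-state transducer.

An objection or an accusation during the pass \defn{interrupts} it. The round then continues by Construction~\ref{con:run} alone. It leaves a record with top $K$, and the next round is a \emph{first hearing} about $\alpha^*$. The rules below describe the three kinds of rounds when there is no interruption.

The tape has a \defn{size} $r\le N$, which means that it extends to the $\opt_K$ of block $r$. The size is indicated by a \defn{flag} in the datum of the $\opt_K$ of block $r-2$.

\paragraph{Working rounds.}
The pass copies the data, and performs one step of the referee on the cells of the blocks up to $r-1$. For a move to the left, Prover guesses one cell ahead and the control checks the guess. The pass stops after the $\fin$ of block $r-1$, which the control locates from the flag. If the referee has accepted, Prover wins.

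Otherwise the \defn{last stretch} follows. Prover reads any number of $K$-symbols with tag $(K,K)$, and there are no objections or accusations. Each causes one tick with tag $(K,K)$ and blank datum. If the referee has asked to \defn{grow}, each causes $g$ such ticks instead. In that case the size becomes $r+1$, and the control remembers to move the flag by one block during the next pass.

Throughout the round Prover may read log letters, and each is printed again. If the referee is waiting for input, the first log letter read is given to it instead. Finally Prover ends the round. If $r\ge1$ he may \defn{complain}, and then a complaint round follows. Otherwise a working round follows.

\paragraph{Hearings.}
The input is a record, and the hearing is about an address $\eta$. A first hearing erases all data. Later hearings copy the tracks written by the preceding ones. Prover chooses the new size by placing the flag, and the pass stops after executing the $\opt_K$ two blocks further on. Internal blocks beyond this point are discarded.

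During the pass, the top and shape of the record are written at the start of a fresh track. On the same track Prover then writes a claim for $\eta$, followed by a row of boxes, one for each obligation. A box for an obligation (O4) shows its level, and the last box is marked as the last. As the boxes are written, Refuter must \defn{select} exactly one. All this must be finished before the pass stops. The control does not check that the claim and the boxes are well formed.

During and after the pass, Prover may read any further letters other than log letters. For every letter that he reads, in the pass or otherwise, a copy in the log alphabet is printed. When he stops reading, Refuter does one of two things.
\begin{itemize}[noitemsep]
\item He \defn{calls the referee}. The round ends, and working rounds follow with the referee started on its checking program.
\item If the selected box shows a level $h$, he may \defn{open} it instead. Prover must read $\start_{h-1}$ with tag $\theta_h$, which begins a run of index $h-1$ from $\theta_h$. The next round is a hearing on the resulting record, about the subject of the selected obligation.
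\end{itemize}
The tops of successive records decrease from $K$ to at most $k-1$, and then strictly. So at most $k+1$ hearings follow one another without an interruption, and $k+1$ tracks suffice.

\paragraph{Complaint rounds.}
A complaint round is like a first hearing, but has no claim and no boxes. Its pass must stop at the $\opt_K$ that carries the old flag, so that a complaint at size $r$ gives size $r-2$. The referee is always called.

\paragraph{The referee.}
The \defn{checking program} reads the claims and selections on the tracks, and computes from them the address that each hearing was about. It rejects if a claim or a row of boxes is ill formed or has been cut off. Otherwise it accepts iff it can draw from the log a sequence of letters that meets the last selected obligation.

After a complaint at size $r$, the checking program finds $r$ by counting blocks. It accepts iff it can draw from the log letters with tag $(K,K)$ that form a wrong branch for $\Theta^*$ of length $D_r$. If the tape grew in the round complained about, it uses $D_{r+1}$ instead. The checking program never asks to grow, and it rejects if it runs out of space.

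The \defn{main program} computes $\gamma_1,\gamma_2,\dots$ and asks to grow until the size is $N$. It then simulates $M$ on~$w$, and accepts iff $M$ does. The game starts with a working round of size $1$, with the referee on its main program. The initial tree is $\Theta^*$ to depth $D_1$, with blank data.

\paragraph{The choice of $g$.}
For $p\ge1$ consider these tasks: computing $\gamma_p$; storing and checking a series of claims that begins with $p_K\le p$; and checking a wrong branch for $\Theta^*$ of length at most $D_{p+1}$. A long obligation is checked one letter at a time, with binary counters. So all these tasks need space polynomial in $C^{p+1}+\log D_{p+1}$, and $\log D_{p+1}=O((p+k)\log g)$. We choose $g$, polynomial in $C$, so large that this space is at most $(g/2)^{p+1}$ for all $p\ge1$. By (T1):
\begin{equation}\label{eq:space}
\text{a tape of size at least $p-k-2$ has room for these tasks.}
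\end{equation}
Together with~\eqref{eq:long}, this shows that the main program never runs out of space. The control and the initial tree have size elementary in $|M|+|w|+k+n$, and can be computed in elementary time.

\section{Soundness}\label{sec:sound}

Assume that $M$ rejects $w$. We show that Refuter wins by playing \defn{honestly}, as follows.

He objects exactly when the symbol just read in a run is not on the next node of the spine being run. He keeps track of the address $\alpha_h$ that is being executed at each level. At the top this is $\alpha^*$ for a pass, and the address of the script entered for an opening. After an accusation in block $q$ at level $h$, he puts $q_h=q$ and $\alpha_{h-1}=\alpha_h[q]$. After an objection in a run of index $h$, he does the same when Prover enters $S(\alpha_h[q])$.

He fills all tables of level $h$ according to $\Theta(\alpha_h)$, and the tape table according to $\Theta^*$. After a last stretch at size $r$, he inserts any missing levels of $\Theta^*$, with blank data, to depth $D_r$, or $D_{r+1}$ if the tape grows. His choices in hearings are given below.

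This strategy is well defined. Inductively, every table in an input is an initial part of an intended table. So a run that begins at a $\start$ symbol stays inside one script, and until an objection it reads the spine without gaps. After an accusation at level $h$, it executes an initial part of $W(\alpha_{h-1})$, because the next command has level at least $h$ and ends the round. Under honest play all outputs of a round are identical.

\begin{lemma}\label{lem:honest}
A record with top $j_0$ and shape $(j,c)$ produced under honest play has these properties.
\begin{enumerate}[(a),noitemsep]
\item For $\max(c,1)\le h\le j_0$, all tables with tag $\theta_h$ are initial parts of $\Theta(\alpha_h)$.
\item For $j<h\le j_0$, every branch has fewer than $L(\alpha_h,q_h)$ letters $\star_h$.
\item For $c<h\le j$, the tables with tag $\theta_h$ have depth exactly $D(\alpha_h,q_h)$.
\item If $c=0$, the letters with tag $\theta_0$ on a branch form a subword of $W(\alpha_0)$.
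\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a), (c) and (d) follow from the description above. For (b), each $\star_h$ comes from a different spine node above the copy of $S(\alpha_h[q_h])$ that Prover entered. There are $L(\alpha_h,q_h)$ such nodes. Refuter objected only because one of them had been skipped.
\end{proof}

Call an obligation (O1), (O2) or (O3) \defn{false} if no branch of the record meets it. Call an obligation (O4) with subject $\eta_h[i]$ false if $\alpha_h$ has fewer than $i$ entries or $\alpha_h[i]<\eta_h[i]$.

\begin{lemma}[False obligations]\label{lem:false}
Take a record produced under honest play. Suppose that $\alpha_{j_0}<\eta$, or that $j_0=K$ and $\eta=\alpha^*$. Then every claim for $\eta$ has a false obligation.
\end{lemma}

\begin{proof}
Suppose that no obligation is false. We first show that, for $c<h\le j_0$,
\[
\alpha_h\le\eta_h\quad\text{implies}\quad\alpha_{h-1}<\eta_{h-1}.
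\]
Write $p=p_h$ and $q=q_h$. The addresses $\alpha_h$ and $\eta_h$ have the same first $p-1$ entries. For $h=K$ this holds because both are $\alpha^*$. For $h\le k$, the first difference would otherwise give a false obligation (O4).

Suppose that $q<p$, or that $q=p$ and $\alpha_h[p]=\eta_h[p]$. Then the first $q$ entries agree, and \eqref{eq:prefix} applies.
\begin{itemize}[noitemsep]
\item If $h>j$, each branch has fewer than $L(\eta_h,q)\le L(\eta_h,p)$ letters $\star_h$. So (O1) is false.
\item If $h\le j$, the letters with tag $\theta_h$ on each branch form a branch of $\Theta(\eta_h)$ of length exactly $D(\eta_h,q)$. For $q<p$ this is too short for (O2). For $q=p$ its only subword of the required length is the whole branch, which is not wrong. So (O2) is false.
\end{itemize}
Both are impossible. Hence $q\ge p$, and $\alpha_h[p]\le\eta_h[p]$ since $\alpha_h\le\eta_h$. Either $q>p$ or this inequality is strict. Since entries decrease strictly, $\alpha_{h-1}=\alpha_h[q]<\eta_h[p]=\eta_{h-1}$.

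If $j_0=K$ then $c<K$, since the pass was interrupted. So in both cases of the lemma we obtain $\alpha_c<\eta_c$. If $c\ge1$, the first difference gives a false obligation (O4). If $c=0$, then $W(\eta_0)$ has more letters $\mathsf a$ or more letters $\mathsf b$ than $W(\alpha_0)$, so (O3) is false. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:sound}
If $M$ rejects $w$, then Refuter has a winning strategy.
\end{proposition}

\begin{proof}
Call a round \defn{safe} if it is of one of the following kinds.
\begin{enumerate}[(i),noitemsep]
\item It is a working round, the tape table has depth exactly $D_r$ for the indicated size $r$, and the referee cannot accept from its configuration, whichever subword of the log it is given.
\item It is a hearing whose record and address satisfy the hypothesis of Lemma~\ref{lem:false}.
\item It is a complaint round that follows a safe working round.
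\end{enumerate}
The first round is safe, because $M$ rejects. We show that Prover does not win in a safe round and that the next round is safe.

If the pass is interrupted, the next round is a first hearing, which is of kind (ii). So assume that it is not. Then no cell has been skipped, and the data have been processed as intended.

In case (i) the referee has made a legal step, so it has not accepted. The new log, preceded by the letter given to the referee if there was one, is a subword of the old log. The last stretch reads at most $u_r$ symbols, and none if $r\le0$. So, by (T3) and the insertions, the new tape table has depth exactly $D_r$, or $D_{r+1}$ after growth. The next round is of kind (i) or (iii).

In case (iii) the log is a copy of a subword of one branch of the input. The letters with tag $(K,K)$ on that branch form a branch of $\Theta^*$ of exactly the length that the referee demands. So the referee cannot obtain a wrong branch. The pass has produced a tape table of the indicated size, and the next round is of kind~(i).

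In case (ii) the pass again produces a tape table of the indicated size. If the claim is ill formed, Refuter selects any box. Otherwise he selects the box of a false obligation, or the last box if the row ends too early. If the claim or the row is ill formed, or if the letters read by Prover do not meet the selected obligation, he calls the referee. The referee then cannot accept, and the next round is of kind~(i).

In the remaining case, the selected obligation is false and yet is met. So it is an obligation (O4), say with subject $\eta_h[i]$, and Prover has read $i$ markers with tag $\theta_h$. Refuter opens it. By Lemma~\ref{lem:honest}(a), any $\start_{h-1}$ with tag $\theta_h$ below the cursor is the root of $S(\alpha_h[i'])$ for some $i'\ge i$. Since
\[
\alpha_h[i']\le\alpha_h[i]<\eta_h[i],
\]
the next hearing is of kind (ii).
\end{proof}

\section{Completeness}\label{sec:complete}

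Assume now that $M$ accepts $w$. We describe a strategy of Prover that wins all plays without insertions.

\begin{definition}
A record is \defn{good for $\alpha$} if there is a claim for $\alpha$ with the following properties.
\begin{enumerate}[(G1),noitemsep]
\item For $\max(c,1)\le h\le j_0$, the table $\theta_h$ is correct for $\Theta(\eta_h)$ to depth $D(\eta_h,p_h-1)$ if $h>c$, and to its full depth if $h=c$.
\item Each obligation (O1), (O2) or (O3) is met by a branch that is leftmost throughout the tape table. For (O2) with $h=K$, the branch need only be leftmost to depth $D_{p_K-1}$.
\end{enumerate}
\end{definition}

\begin{lemma}[Good records]\label{lem:good}
\leavevmode
\begin{enumerate}[(a),noitemsep]
\item If a run of index $j\le k$ begins at the root of a correct copy of $S(\alpha)$, then Prover can end the round with a record that is good for $\alpha$.
\item Suppose the tape table of the input is correct to depth $D_s$, and the pass is to stop in block $s-1$. Then Prover can ensure the following. If the pass is interrupted in block $p$, the round ends with a record that is good for $\alpha^*$, with $p_K=p$. If it is not interrupted, the tape table is correct to depth $D_{s-1}$ in the output at every leaf below the last node of block $s-1$.
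\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$, treating (b) as the case $j=K$ and $\alpha=\alpha^*$. By (T2), all blocks and scripts needed in (b) are correct in the input. For $j=0$, Prover reads the spine and stops, which meets~(O3).

Let $j>0$. Prover reads the spine without gaps. At the $\opt_j$ of block $p$, he inspects the outputs at all input leaves at or below the last node of that block. If the table $(j,j)$ is correct to depth $D(\alpha,p)$ in all of them, he continues. Otherwise he fixes a leaf $\ell$ where it is not, and accuses. Thus, whenever he is in block $p$,
\begin{equation}\label{eq:inv}
\parbox{.8\textwidth}{the table $(j,j)$ is correct to depth $D(\alpha,p-1)$ in the output at every leaf at or below the last node of block $p$.}
\end{equation}

After accusing, he looks only at the output at $\ell$. While the active level is $h<j$, he reads the word of the current address of level $h$. At each $\opt_h$, he accuses iff the table $(j,h)$ at $\ell$ is not correct so far. When he completes the word of the current address, he ends the round at $\ell$. This is possible because he has not left block $p$. There are three outcomes.

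\emph{There is no objection, and Prover has accused.} At each level that he left, the table at $\ell$ was correct at the preceding $\opt$ command and is not correct at the one where he accused. This gives (G1) and the wrong branch required by (O2). For level $K$, (T2) shows that this branch can be taken leftmost to depth $D_{p-1}$. The tables of lower levels hang from the leftmost branch by definition. At the last level, the table is complete and correct, or the word required by (O3) has been printed. So the record is good.

\emph{There is no objection and no accusation.} In (a), Prover completes the spine and ends the round at any leaf at or below it. The table there is correct to its full depth. In (b), the last inspection gives the stated conclusion.

\emph{Refuter objects in block $p$,} before or after an accusation. Prover reads the rest of block $p$, so that exactly $L(\alpha,p)$ letters $\star_j$ have been printed. He then enters the attached copy of $S(\alpha[p])$. By induction he can end the round with a record good for $\alpha[p]$, at a leaf below the last node of block~$p$. Prefix $p$ to its claim. The stars meet (O1) at level $j$, and \eqref{eq:inv} gives (G1) at level $j$. So the record is good for $\alpha$.
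\end{proof}

\begin{proposition}\label{prop:complete}
If $M$ accepts $w$, then Prover has a strategy that wins all plays without insertions.
\end{proposition}

\begin{proof}
At the start of each round, Prover has a number $s$ such that the tape table of the input is correct to depth $D_s$. In a working round, $s$ is the size. Every pass will stop in block $s-1$, and he plays it by Lemma~\ref{lem:good}(b). After an interruption in block $p$ he has a good record, and he takes $p-1$ as the new value of $s$. It remains to describe the rounds without interruption.

\emph{Working rounds.} Prover makes the choices of an accepting computation of the referee. He reads all log letters on the leftmost branch, so the log survives intact. In the last stretch he reads all the remaining spine symbols to depth $D_r$, and he ends the round at the leftmost input leaf. By (T3), the new tape table has depth $D_r$, or $D_{r+1}$ after growth. It is correct to depth $D_{r-1}$ by Lemma~\ref{lem:good}(b). If it is correct to its full depth, the computation goes on. Otherwise he complains, and $s$ becomes $r-1$.

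\emph{Complaint rounds.} The pass stops at the old flag, in block $r-2=s-1$. By (T2), the input has a wrong branch of the required length that is leftmost to depth $D_s$. Prover reads all its letters other than log letters, and ends the round at its leaf. This leaf lies below the last node of block $s-1$, so the new tape table is correct. The log contains the wrong branch, so the referee can accept if it has room.

\emph{Hearings.} The record is good for the address in question. Prover chooses the size $s-1$, and writes the claim that witnesses goodness, with its boxes. During the pass he reads all letters on the leftmost branch other than log letters. He then continues to read in the same way along a branch determined by the selected obligation. For (O1)--(O3) it is the branch given by (G2). For (O5) it is the leftmost branch. For (O4), with subject $\eta_h[i]$, it is the leftmost branch, and he stops at the $i$-th marker of the table $\theta_h$. This marker is present by (G1).

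All these branches pass through the last node of block $s-1$. So the new tape table will be correct to depth $D_{s-1}$ at the leaf where the round ends. The log meets the selected obligation. If Refuter calls the referee, it can therefore accept if it has room. If Refuter opens, then by (G1) a correct copy of $S(\eta_h[i])$ is rooted at the $1$-child of the marker. Lemma~\ref{lem:good}(a) gives a record good for $\eta_h[i]$, as the next hearing requires.

\emph{Room.} After an interruption in block $p$, the at most $k+1$ hearings have sizes $p-2,\dots,p-k-2$. After a complaint at size $r$, the size is $r-2$. In both cases \eqref{eq:space} shows that the claims fit and survive, and that the referee has room.

\emph{Termination.} If there is never an interruption or a complaint, the main program accepts. After the first one, the tape does not grow again. Each further interruption or complaint lowers $s$, and can occur only if $s\ge1$. So there is a last one. It is followed by a complaint round or by at most $k+1$ hearings, and then the checking program runs undisturbed and accepts.
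\end{proof}

\section{The Lower Bound and Peano Arithmetic}\label{sec:PA}

\begin{theorem}\label{thm:hard}
Let $\mathcal C$ be the class of expanding frames whose moments form a tree and whose frames $F_m$ are finite trees, where each of the two orders is fixed to be reflexive or strict. Every set of formulas that contains $[\Kf,\Kf]^e$ and is valid in $\mathcal C$ is $\Fe$-hard.
\end{theorem}

\begin{proof}
Given an instance $(M,w)$ of the problem in (F1), put $n=|w|$ and $k=n+2$. Build the game $G$ of Section~\ref{sec:game} and the formula $\varphi_G$. This takes elementary time.

If $M$ accepts $w$, then $\varphi_G$ is unsatisfiable in birelational frames, by Propositions~\ref{prop:complete} and~\ref{prop:formula}(a). So $\neg\varphi_G\in[\Kf,\Kf]^e$. If $M$ rejects $w$, then $\varphi_G$ is satisfiable in $\mathcal C$, by Propositions~\ref{prop:sound} and~\ref{prop:formula}(b).
\end{proof}

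Besides our four logics, this covers $(\Lo_1\times\mathsf{GL})^e$ and $(\Lo_1\times\mathsf{Grz})^e$ for $\Lo_1\in\{\Kf,\Sf\}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Theorem~\ref{thm:fmp}, and part (2) is a case of Theorem~\ref{thm:hard}. If $\PA$ proved the termination of an algorithm deciding $\Lo$, then (F3) would put the characteristic function of $\Lo$ in~$\mathcal F$. This contradicts (2) and (F2).

The finite model property is the $\Pi_2$ sentence saying that every formula has either a proof in the Hilbert system of $\Lo$ or a finite countermodel. Provably in $\PA$, it implies that the parallel search for these two objects terminates. That search decides $\Lo$, so $\PA$ does not prove the sentence.
\end{proof}

\begin{remark}
No function in $\mathcal F$ bounds the size of the shortest proofs of the theorems of $\Lo$. Likewise, no function in $\mathcal F$ bounds the size of the smallest countermodels of its non-theorems. Either bound would put the characteristic function of $\Lo$ in $\mathcal F$, by exhaustive search.
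\end{remark}

\section{Conclusions}

Two transitive modalities with forward and backward confluence form a decidable logic. Its finite model property follows quickly from Kruskal's theorem, but cannot be proved in Peano arithmetic. In particular, no filtration or proof search for these logics can have an $\varepsilon_0$-recursive bound, in the sense of the class $\mathcal F$.

The exact complexity remains open. Our construction uses separate tags for each level of addresses, so one game handles only a bounded number of levels. Going beyond $\varepsilon_0$ by this method would require a way to reuse tags at unbounded depth.

The argument says nothing about the complexity of $\IS$ and $\IK$ themselves. The formula for a write contains $\square\dia s$, which must hold at one moment and may fail at the next. An intuitionistic formula, once true, stays true, so it cannot express such a requirement directly.

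\end{document}
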